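\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The zeta formula for the GEM(1) renewal sequence]{A short proof of the zeta formula for the GEM(1) renewal sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cut $[0,1]$ at points $R_1<R_2<\cdots$ by uniform stick-breaking, and explore the resulting intervals with independent uniform sample points. Duchamps, Pitman and Tang evaluated the probability $u_k$ that the $k$ leftmost intervals are found before all the others, as a rational combination of $1,\zeta(2),\ldots,\zeta(k)$. We give a short self-contained proof. Conditioning on the first cut shows that $u_k=\E(R_1/R_{k+1})^2$, and independence of the stick-breaking factors then gives the formula in one line. No record chain, multiple zeta value or symbolic integration is needed. The same argument gives a single series for $u_k$ in every GEM$(\theta)$ model, and proves a conjecture of those authors on the number of empty intervals.
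\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Take a uniform random permutation of $\{1,\ldots,n\}$ and read off its cycles twice, once as they are met in scanning $1,2,\ldots,n$, and once as they are met in scanning $n,n-1,\ldots,1$. Duchamps, Pitman and Tang \cite{DPT} studied the chance that the two scans begin with the same set of $k$ cycles. Its limit as $n\to\infty$ is described by the following model, called GEM$(1)$.

Let $W_1,W_2,\ldots$ and $U_1,U_2,\ldots$ be independent uniform variables on $[0,1]$. The \emph{factors} $W_i$ determine \emph{break points} and intervals
\begin{equation}\label{eq:model}
R_0:=0,\qquad R_k:=1-\prod_{i=1}^k(1-W_i),\qquad I_k:=[R_{k-1},R_k)\qquad(k\ge1),
\end{equation}
and the \emph{sample points} $U_1,U_2,\ldots$ are dropped on $[0,1]$ one at a time. The limit in question is
\begin{equation}\label{eq:uk}
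u_k:=\P\big(\text{each of $I_1,\ldots,I_k$ receives a sample point before $[R_k,1]$ does}\big),
\end{equation}
with $u_0=1$. Pitman and Tang \cite{PT} showed that $(u_k)$ is a renewal sequence. Our purpose is to give a simpler proof of the main result of \cite{DPT}, which expresses this sequence through the Riemann zeta function $\zeta(s)=\sum_{j\ge1}j^{-s}$.

\begin{proposition}[{\cite[Proposition 1.1]{DPT}}]\label{prop:main}
Each of the following four statements holds, and each determines the sequence \eqref{eq:uk}.
\begin{enumerate}[(i).]
\item $u_0=1$, $u_1=1/2$, and
\begin{equation}\label{eq:rec}
2u_k+3u_{k-1}+u_{k-2}=2\zeta(k)\qquad(k\ge2).
\end{equation}
\item For $k\ge0$,
\begin{equation}\label{eq:zeta}
u_k=(-1)^{k-1}\left(2-\frac{3}{2^k}\right)+\sum_{j=2}^k(-1)^{k-j}\left(2-\frac1{2^{k-j}}\right)\zeta(j).
\end{equation}
\item For $k\ge0$,
\begin{equation}\label{eq:series}
u_k=\sum_{j=1}^\infty\frac{2}{j^k(j+1)(j+2)}.
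\end{equation}
\item With $\gamma$ denoting Euler's constant and $\psi=\Gamma'/\Gamma$,
\begin{equation}\label{eq:gf}
U(z):=\sum_{k=0}^\infty u_kz^k=\frac{2\big[1+\big(2-\gamma-\psi(1-z)\big)z\big]}{(1+z)(2+z)}\qquad(|z|<1).
\end{equation}
\end{enumerate}
\end{proposition}

The proof in \cite{DPT} aims at (i), and has four ingredients:
\begin{itemize}
\item a Markov chain from \cite[Lemma 7.1]{PT}, which turns $u_k$ into a multiple Hurwitz zeta value;
\item a shift relation for such values, applied twice to reach an ordinary multiple zeta value;
\item the duality formula $\zeta(1,\ldots,1,2)=\zeta(k)$ of Hoffman \cite{Hoffman} and Zagier \cite{Zagier}, for which Seki and Yamamoto \cite{SY} later found a short telescoping proof;
\item symbolic integration, for the cases $k=2,3$ that the general argument leaves out.
\end{itemize}
We use none of the four. We aim at (iii) instead, for all $k\ge0$ at once, by way of the identity
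\begin{equation}\label{eq:keyintro}
u_k=\E\left(\frac{R_1}{R_{k+1}}\right)^2 .
\end{equation}
The sample has disappeared from the right side, which is a simple function of $k+1$ independent uniform variables. The power $j^{-k}$ in \eqref{eq:series} is then just the $k$th power of $\E(1-W_1)^{j-1}=1/j$.

The tools used for \eqref{eq:keyintro} are old. Counting the sample points on one side of a uniform cut is the billiard argument of Bayes \cite{Bayes}. Conditioning on the first interval is standard for the Bernoulli sieve \cite{Gnedin,PY}, and the chain of \cite{PT} follows the same counts in the opposite direction. The recursion \eqref{eq:g} below is the usual one for iterated integrals, and expanding such an integral at the other end of $[0,1]$ is the idea of the classical proof of duality \cite[Section 9]{Zagier}. What we add is the observation that this recursion also describes the break points themselves. We have not found \eqref{eq:keyintro} in the literature, nor the two further results in Sections \ref{sec:theta} and \ref{sec:empty}.

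\bigskip
{\bf Organization of the paper:} The proof of Proposition \ref{prop:main} is complete at the end of Section \ref{sec:proof}.
\begin{itemize}
\item Section \ref{sec:key} proves \eqref{eq:keyintro}.
\item Section \ref{sec:proof} deduces (iii), and from it the other three statements.
\item Section \ref{sec:theta} repeats the argument for beta$(1,\theta)$ factors.
\item Section \ref{sec:empty} finds the law of the number of empty intervals, which proves \cite[Conjecture 5.2]{DPT}.
\end{itemize}

\section{Sample counts and break points}\label{sec:key}

Throughout the paper, sums and integrals are interchanged only when their terms are nonnegative.

\begin{lemma}\label{lem:key}
For every $k\ge0$, we have $u_k=\E(R_1/R_{k+1})^2$.
\end{lemma}

\begin{proof}
Let $p_k(n)$ be the probability that, among $U_1,\ldots,U_n$, at least one point lies in each of $I_1,\ldots,I_k$ and exactly one lies in $[R_k,1]$. Thus $p_k(0)=0$ and $p_0(n)=1(n=1)$. Put
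\[
g_k(x):=\sum_{n\ge1}p_k(n)\,x^{n+1}\qquad(0<x<1).
\]
The event in \eqref{eq:uk} says that, for a necessarily unique $n$, this configuration occurs and the point in $[R_k,1]$ is the last one, $U_n$. By exchangeability of the sample points,
\begin{equation}\label{eq:ug}
u_k=\sum_{n\ge1}\frac{p_k(n)}{n}=\int_0^1\frac{g_k(x)}{x^2}\,dx .
\end{equation}

Since $R_1,U_1,\ldots,U_n$ are i.i.d.\ uniform, the number $m$ of these sample points in $[R_1,1]$ is uniform on $\{0,\ldots,n\}$. The interval $I_1$ is occupied exactly when $m<n$. Given $m$, stretching $[R_1,1]$ onto $[0,1]$ produces a copy of the model, with factors $W_2,W_3,\ldots$ and $m$ sample points. So for $k\ge1$,
\begin{equation}\label{eq:p}
p_k(n)=\frac1{n+1}\sum_{m<n}p_{k-1}(m).
\end{equation}
Multiply by $x^{n+1}$ and sum over $n$. As $\sum_{n>m}x^{n+1}/(n+1)=\int_0^x r^{m+1}(1-r)^{-1}\,dr$, we get
\begin{equation}\label{eq:g}
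g_0(x)=x^2,\qquad g_k(x)=\int_0^x\frac{g_{k-1}(r)}{1-r}\,dr .
\end{equation}

Now look at the break points. The first is uniform on $(0,1)$, and given $R_1,\ldots,R_k$ the next has density $1/(1-R_k)$ on $(R_k,1)$. Hence \eqref{eq:g} gives, by induction on $k$,
\begin{equation}\label{eq:density}
\E\big[R_1^2;\,R_{k+1}\in dx\big]=g_k(x)\,dx .
\end{equation}
The integral in \eqref{eq:ug} is therefore $\E[R_1^2/R_{k+1}^2]$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

\begin{proof}[Proof of (iii)]
We have $R_1=W_1$, and the series $(1-t)^{-2}=\sum_{j\ge1}jt^{j-1}$ gives
\[
R_{k+1}^{-2}=\sum_{j\ge1}j\prod_{i=1}^{k+1}(1-W_i)^{j-1}.
\]
By Lemma \ref{lem:key} and independence,
\[
u_k=\sum_{j\ge1}j\;\E\big[W_1^2(1-W_1)^{j-1}\big]\,\big(\E(1-W_1)^{j-1}\big)^k
=\sum_{j\ge1}j\cdot\frac{2}{j(j+1)(j+2)}\cdot\frac1{j^k}.\qedhere
\]
\end{proof}

The rest is the routine passage between the four forms, as in \cite[Section 4]{DPT}.

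\begin{proof}[Proof of (i), (iv) and (ii)]
We have $u_0=1$ and $u_1=\P(U_1<W_1)=1/2$. Since $2+3j+j^2=(j+1)(j+2)$, formula \eqref{eq:series} gives $2u_k+3u_{k-1}+u_{k-2}=\sum_{j\ge1}2j^{-k}$ for $k\ge2$. This is (i).

Multiplying \eqref{eq:rec} by $z^k$ and summing over $k\ge2$ gives, for $|z|<1$,
\begin{equation}\label{eq:Uzeta}
(1+z)(2+z)\,U(z)=2\Big(1+2z+\sum_{k\ge2}\zeta(k)z^k\Big).
\end{equation}
The last sum equals $-z(\gamma+\psi(1-z))$, by the Taylor series of the digamma function \cite[6.3.14]{AS}. This is (iv).

Finally, $2/((1+z)(2+z))=\sum_{n\ge0}a_nz^n$ with $a_n:=(-1)^n(2-2^{-n})$, a formula which also gives $a_{-1}=0$. So \eqref{eq:Uzeta} yields
\[
u_k=a_k+2a_{k-1}+\sum_{j=2}^ka_{k-j}\,\zeta(j)\qquad(k\ge0),
\]
and $a_k+2a_{k-1}=(-1)^{k-1}(2-3\cdot2^{-k})$. This is (ii).

Each of (i)--(iv) is satisfied by at most one sequence, so the four are equivalent.
\end{proof}

Lemma \ref{lem:key} also shows that $u_k$ decreases strictly to $\E W_1^2=1/3$, because $R_k$ increases strictly to $1$. The renewal property was not used above, and it can be recovered as in \cite[Section 4]{DPT}. Indeed, \eqref{eq:series} and the Cauchy--Schwarz inequality give $u_k^2\le u_{k-1}u_{k+1}$, and by Kaluza's theorem \cite{Kaluza} every sequence in $(0,1]$ with this property and $u_0=1$ is a renewal sequence.

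\section{Extension to the GEM\texorpdfstring{$(\theta)$}{(theta)} case}\label{sec:theta}

In this section only, the $W_i$ have density $\theta(1-w)^{\theta-1}$ on $(0,1)$, for some $\theta>0$. For this model, \cite[Section 3]{DPT} gives $u_k$ as a $(k-1)$-fold sum. It reduces to a single one. Write $(a)_j:=\Gamma(a+j)/\Gamma(a)$, and let $B$ be the beta function.

\begin{proposition}\label{prop:theta}
In the GEM$(\theta)$ model, for every $k\ge0$,
\begin{equation}\label{eq:theta}
u_k=\E\left(\frac{R_1}{R_{k+1}}\right)^{\theta+1}
=\frac{\Gamma(\theta+1)\Gamma(\theta+2)}{\Gamma(2\theta+2)}\sum_{j=0}^\infty\frac{(\theta)_j(\theta+1)_j}{j!\,(2\theta+2)_j}\left(\frac{\theta}{\theta+j}\right)^k.
\end{equation}
\end{proposition}

\begin{proof}
Define $p_k(n)$ as before, so that again $u_k=\sum_n p_k(n)/n$. Put $b_n:=(\theta)_n/n!$. The chance that exactly $m$ of $n$ sample points lie in $[R_1,1]$ is now
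\[
\binom nm\,\theta\,B(n-m+1,m+\theta)=\frac{\theta}{n+\theta}\,\frac{b_m}{b_n}.
\]
So \eqref{eq:p} becomes $(n+\theta)\,b_np_k(n)=\theta\sum_{m<n}b_mp_{k-1}(m)$, and $g_k(x):=\sum_nb_np_k(n)x^{n+\theta}$ satisfies
\[
g_0(x)=\theta x^{\theta+1},\qquad g_k(x)=\theta\int_0^x\frac{g_{k-1}(r)}{1-r}\,dr .
\]
Given $R_1,\ldots,R_k$, the next break point has density $\theta(1-x)^{\theta-1}/(1-R_k)^\theta$ on $(R_k,1)$. By induction,
\[
\E\big[R_1^{\theta+1};\,R_{k+1}\in dx\big]=g_k(x)(1-x)^{\theta-1}\,dx .
\]
Integrating $x^{-\theta-1}$ against this measure gives $\sum_nb_np_k(n)B(n,\theta)=\sum_np_k(n)/n$, which is the first equality. For the second, expand
\[
R_{k+1}^{-\theta-1}=\sum_{j\ge0}\frac{(\theta+1)_j}{j!}\prod_{i=1}^{k+1}(1-W_i)^j,
\]
and use independence, with $\E(1-W_1)^j=\theta/(\theta+j)$ and
\[
\E\big[W_1^{\theta+1}(1-W_1)^j\big]=\theta B(\theta+2,\theta+j)=\frac{\Gamma(\theta+1)\Gamma(\theta+2)}{\Gamma(2\theta+2)}\,\frac{(\theta)_j}{(2\theta+2)_j}.\qedhere
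\]
\end{proof}

As $k\to\infty$ only the term $j=0$ of \eqref{eq:theta} survives. This recovers the value of $\lim_k u_k$ found in \cite{PT}.

\section{Evaluation of the law of the number of empty intervals}\label{sec:empty}

Return to uniform factors. Let $C_k$ count those of $I_1,\ldots,I_k$ that are still empty when a sample point first lands in $[R_k,1]$, so that $u_k=\P(C_k=0)$. The law of $C_k$ is tabulated for $k\le4$ in \cite[Section 5]{DPT}, where the last assertion below is Conjecture 5.2.

\begin{proposition}\label{prop:empty}
For $k\ge1$ and $0\le c\le k$,
\begin{equation}\label{eq:empty}
\P(C_k=c)=\sum_{j=1}^\infty\frac{2}{j^{k-c}}\left(\frac1{(j+1)^{c+1}}-\frac1{(j+2)^{c+1}}\right).
\end{equation}
In particular, $\P(C_k=c)$ is a rational linear combination of $1,\zeta(2),\ldots,\zeta(k)$.
\end{proposition}

The double integral and the substitution in the proof are of a kind familiar from work on sum formulas for multiple zeta values; see for example \cite{ELO}.

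\begin{proof}
Fix $y\in[0,1]$. In the definition of $p_k(n)$, allow empty intervals among $I_1,\ldots,I_k$, and give each a weight $y$. Then \eqref{eq:ug} holds with $\E y^{C_k}$ in place of $u_k$, and the sum in \eqref{eq:p} gains the term $y\,p_{k-1}(n)$. Hence
\[
g_0(x)=\int_0^x2r\,dr,\qquad g_k(x)=\int_0^xg_{k-1}(r)\left(\frac1{1-r}+\frac yr\right)dr .
\]
For any $h\ge0$, the integral of $h(r_1)\cdots h(r_k)$ over $r<r_1<\cdots<r_k<x$ is $(\int_r^xh)^k/k!$. So iterating the recursion gives
\[
\E y^{C_k}=\frac1{k!}\iint_{0<r<x<1}\left(\log\frac{1-r}{1-x}+y\log\frac xr\right)^k\frac{2r}{x^2}\,dr\,dx .
\]
The substitution $s=(1-x)/(1-r)$, $t=r/x$ maps the triangle bijectively onto $(0,1)^2$, with inverse $x=(1-s)/(1-st)$, $r=tx$. Under it,
\[
\frac{2r}{x^2}\,dr\,dx=\frac{2t(1-t)}{(1-st)^2}\,ds\,dt=\sum_{j\ge1}2j\,s^{j-1}(t^j-t^{j+1})\,ds\,dt .
\]
The coefficient of $y^c$ is therefore
\[
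\P(C_k=c)=\sum_{j\ge1}2j\int_0^1\frac{(-\log s)^{k-c}}{(k-c)!}\,s^{j-1}\,ds\int_0^1\frac{(-\log t)^c}{c!}\,(t^j-t^{j+1})\,dt ,
\]
and \eqref{eq:empty} follows from $\int_0^1(-\log s)^a s^{j-1}\,ds=a!/j^{a+1}$.

For $c=k$ the series \eqref{eq:empty} telescopes to $2^{-k}$. For $c<k$ its summand is a rational function of $j$ over $\mathbb Q$ which is $O(j^{-2})$, and whose poles lie at $0,-1,-2$ and have order at most $k$. Expand it in partial fractions. The coefficients of the three terms of order one add up to zero, so these terms telescope to a rational number. A term $(j+a)^{-i}$ with $a\in\{0,1,2\}$ and $2\le i\le k$ sums to $\zeta(i)$ minus a rational number.
\end{proof}

\end{document}
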